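\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\let\epsilon=\varepsilon
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ord}{\mathop{\rm Ord}\nolimits}

\title{Unfolding a Carpenter's Rule Can Require\\ Exponentially Many Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Carpenter's Rule Theorem, every chain of bars in the plane can be
straightened without crossings. We show that polynomially many simple moves
do not always suffice. We construct self-touching chains, with as few as six
bars and with arbitrarily many, that can begin to unfold in only one way: by
a nonlinear motion that rotates every joint at once. Nearby nontouching
chains, with gaps of width $\epsilon$, need $\Omega(1/\epsilon)$ moves if each
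move leaves even one joint at rest, and $\Omega(1/\sqrt\epsilon)$ moves if each
move is linear in the joint angles. Both numbers are exponential in the bit
length of the input. Exponentially many moves are also needed if the joint
angles are polynomials of fixed degree, or if each move follows an algebraic
curve of subexponential degree. The first two bounds are tight in $\epsilon$.
In particular, every open chain with $n$ bars and unit total length can be
straightened by $O(n/\sqrt\epsilon+n^2\log(1/\epsilon))$ linear moves. We also
give a lower bound for closed chains, and show that every pseudo-triangulation
mechanism without a dangling bar is the only initial expansive motion of some
self-touching chain.
\end{abstract}

\section{Introduction}

A carpenter's rule is a chain of rigid bars joined by hinges. Connelly,
Demaine, and Rote \cite{CDR03} proved that if it lies in the plane without
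touching itself, then it can be straightened within the plane without
crossings. Abbott, Demaine, and Gassend \cite{ADG09} extended this
Carpenter's Rule Theorem to chains that do touch themselves. Their proof is
topological, and does not say what the motion looks like.

A person or a robot would like to unfold a chain by a short list of simple
moves, each turning only a few joints. In several neighboring problems this
is possible. A linear number of such moves suffices for closed chains that
may cross themselves \cite{LW95}, for planar chains that may move through
space \cite{BDD01}, for open chains in four dimensions \cite{CO01}, and for
passing between convex polygons \cite{ADE01}. A quadratic number suffices to
convexify a monotone polygon in the plane \cite{BDL99}.

The general methods for planar chains are less simple. The motion of
\cite{CDR03} solves a differential equation involving all the joints.
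Streinu \cite{Str05} uses $O(n^3)$ moves for $n$ bars, but each move runs a
mechanism that may turn every joint, along an algebraic curve of degree up to
$2^{O(n)}$. Cantarella, Demaine, Iben, and O'Brien \cite{CDIO04} use moves
that are linear in the joint angles, but their bound on the number of moves
is only pseudopolynomial. It is a polynomial of high degree in $n$ and in the
ratio of the longest bar to the smallest gap, and this ratio can be
exponential in the size of the input. It has been a standing question whether
polynomially many simple moves always suffice; see \cite[Chapter~6]{DO07}.

\paragraph{Our results.}
We answer this question in the negative, under four different meanings of
``simple''. Scale the chain to have total length $1$, and let $\epsilon$ be the
smallest distance from a vertex to a bar not incident to it. The table gives
the worst-case number of moves needed to straighten an open chain.

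\begin{center}
\begin{tabular}{lll}
Kind of move & Lower bound & Upper bound\\ \hline
at least one joint stays at rest & $\Omega(1/\epsilon)$ & $O(n^2/\epsilon)$\\
joint angles are linear in time & $\Omega(1/\sqrt\epsilon)$ &
  $O(n/\sqrt\epsilon+n^2\log(1/\epsilon))$\\
joint angles are polynomials of fixed degree & $\epsilon^{-\Omega(1)}$ & \\
algebraic, of degree less than $2^{\lfloor n/4\rfloor-1}$ &
  $\epsilon^{-\Omega(1)}$ &
\end{tabular}
\end{center}

The lower bounds hold for each fixed $n\ge6$ with $n\equiv2,3\pmod4$, and for
chains whose coordinates have $O(\log(1/\epsilon))$ bits. Thus the second row
shows that no method with the output format of \cite{CDIO04} can run in
polynomial time, and it gives the exact exponent of the pseudopolynomial
dependence. The last row shows that the exponential degree in \cite{Str05}
cannot be avoided if the number of moves is to depend on $n$ alone. Our
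bounds count moves of the stated kinds. They do not bound the running time of
algorithms that describe a motion in some other form.

All four lower bounds come from one self-touching chain, a spiral wound
around a dart. A spiral can normally be unwound from its outer end. Here the
notch of the dart is acute, and the outer end is caught in the notch of the
next turn. The inner turns are in turn caught in the corners of the outer
one. As a result, the noncrossing configuration space of \cite{ADG09} is
locally a single arc, and nearby nontouching chains must travel through a
thin tube around that arc. In the self-touching limit, no finite sequence of
simple moves can straighten the chain.

Several ideas come from earlier work. The study of a nontouching linkage
through its self-touching limit is due to Connelly, Demaine, and Rote
\cite{CDR02}. That a bar can be held in place by two acute angles is
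``Rule~1'' of Connelly et al.~\cite{CDD10}, who used it to lock chains of
shapes; Lemma~\ref{lem:pin} is a quantitative version. Our upper bound
measures progress by the elliptic distance of \cite{CDIO04}. Finally,
unbounded move counts were known for one special move, the reflection of a
pocket of a polygon \cite{Gru95}.

\paragraph{Outline.}
Section~\ref{sec:prelim} reviews chains and self-touching configurations, and
defines the kinds of moves. Section~\ref{sec:pin} shows how acute angles hold
vertices together. Section~\ref{sec:spiral} constructs the spiral and
determines its initial motion. Sections~\ref{sec:lower} and~\ref{sec:upper}
prove the lower and upper bounds. Section~\ref{sec:ext} treats closed chains
and general pseudo-triangulation mechanisms.

\section{Linkage Preliminaries}\label{sec:prelim}

\subsection{Chains}

An \emph{open chain} has vertices $v_0,\dots,v_n$ and \emph{bars}
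$v_{i-1}v_i$ of prescribed positive lengths. In a \emph{closed chain},
$v_n=v_0$. A \emph{joint} is a vertex with two bars. A \emph{configuration}
places the vertices in the plane so that the bars have their prescribed
lengths. It is \emph{nontouching} if distinct bars meet only at a shared
joint. Its \emph{clearance} is the smallest distance from a vertex to a bar
not incident to it. The \emph{angle} at a joint is the angle in $[0,\pi]$
between its bars, and the \emph{turning angle} is the signed change of
direction there. Two chains are \emph{$\delta$-related} if corresponding bar
lengths differ by at most~$\delta$.

A \emph{motion} of a nontouching configuration is a continuous path of
nontouching configurations. A path of configurations that starts out
nontouching is a motion provided no vertex ever meets a bar not incident to
it. A motion is \emph{expansive} if no distance between two vertices
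decreases.

\begin{theorem}[\cite{CDR03}]\label{thm:cdr}
Every nontouching configuration of an open chain has an expansive motion to a
straight configuration.
\end{theorem}

\subsection{Moves}

\begin{definition}
A \emph{move} is the restriction of a motion to an interval of time. A move is
\begin{itemize}
\item \emph{partial} if at least one turning angle is constant;
\item \emph{single-joint} if at most one turning angle is nonconstant;
\item \emph{polynomial of degree $d$} if every turning angle is a polynomial
of degree at most $d$ in time, and \emph{linear} if this holds with $d=1$;
\item \emph{algebraic of degree $d$} if the vector of all vertex coordinates
stays on an algebraic curve of degree at most $d$.
\end{itemize}
A motion \emph{consists of $k$ moves} of a given kind if its time interval can
be cut into $k$ intervals, each of which gives a move of that kind.
\end{definition}

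\subsection{Self-Touching Configurations}

We use the definition of Abbott, Demaine, and Gassend \cite{ADG09}. For
oriented bars $e$ and $f$, project orthogonally onto the segment $e$ the part
of $f$ to the left of $e$, and then the part to the right. Let $\ord(e,f)$ be
the length of the first projection minus that of the second. The
\emph{annotation} of a nontouching configuration is the list of all values
$\ord(e,f)$. It is a semi-algebraic function of the configuration, and is
continuous on nontouching configurations \cite[Lemma~2]{ADG09}.

\begin{definition}
A \emph{noncrossing configuration} of a chain is a configuration, together
with an annotation, that is a limit of annotated nontouching configurations
of $\delta$-related chains as $\delta\to0$. A \emph{motion} of it is a continuous
path of noncrossing configurations.
\end{definition}

Every noncrossing configuration of an open chain has a motion to a straight
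one \cite[Theorem~3]{ADG09}. Noncrossing configurations also have a
combinatorial description: one may specify the order of the bars along each
shared segment, provided that no two bars properly cross and that the
connections inside a magnified view of each vertex location do not cross.
This is \cite[Theorem~2]{ADG09}, which builds on \cite{CDR02,Rib06}. We need
this description only in Section~\ref{sec:mech}.

\section{Pinned Vertices}\label{sec:pin}

Fix a noncrossing configuration $Z$ whose bars are edges of a plane
straight-line graph. Several bars may occupy the same edge, and we then say
that they \emph{coincide}. In this section $r>0$ is sufficiently small in
terms of $Z$.

\begin{definition}
A nontouching or noncrossing configuration, possibly with different bar
lengths, is \emph{$r$-close} to $Z$ if every vertex is at distance less than
$r$ from its position in $Z$, and $\ord(e,f)$ has the same sign as in $Z$
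whenever $e$ and $f$ coincide in $Z$.
\end{definition}

\begin{lemma}\label{lem:side}
Let $e$ and $f$ coincide in $Z$, with length $\ell$. In a nontouching
configuration whose vertices are within $r$ of their positions in $Z$, we have
$\ord(e,f)=\pm\ell+O(r)$, and the sign tells on which side of $e$ the midpoint
of $f$ lies. A motion that starts $r$-close to $Z$ stays $r$-close for as long
as its vertices stay at distance less than $r$ from their positions in $Z$.
\end{lemma}

\begin{proof}
The projection of $f$ covers all but $O(r)$ of $e$. The part of $f$ that
projects into $e$ contains the midpoint of $f$, and it lies on one side of $e$
because the bars do not cross. This proves the first claim. The estimate
passes to limits, so it also holds for noncrossing configurations. Since
$\ord(e,f)$ is continuous along a motion, its sign cannot change.
\end{proof}

In particular, an $r$-close noncrossing configuration is a limit of $r$-close
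nontouching ones.

\begin{lemma}\label{lem:cone}
Let $F$ be a joint whose angle in $Z$ lies strictly between $0$ and $\pi$, and
let $x\ne F$ be a vertex at the same point of $Z$. Suppose that some bar $xy$
either points strictly into the angle at $F$, or coincides with a bar at $F$
and lies on the side of that bar facing the angle. Then in every $r$-close
configuration, $x$ lies in the closed convex cone at $F$ spanned by the two
bars at~$F$.
\end{lemma}

\begin{proof}
By taking limits, we may assume that the configuration is nontouching. The
midpoint $M$ of $xy$ lies in the cone. In the first case this holds because
$M$ is interior to the cone in $Z$, and in the second case it follows from
Lemma~\ref{lem:side}. The segment $Mx$ contains no vertex other than $x$, and
$x$ is not an endpoint of a bar at $F$, so $Mx$ misses both of these bars. It
also misses the two rays that prolong these bars beyond their far endpoints,
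because in $Z$ it is at positive distance from those rays. Hence $Mx$ does not
leave the cone.
\end{proof}

\begin{lemma}\label{lem:pin}
Let $FG$ be a segment of length $\ell$, and let $x$ and $y$ be points within
$\ell/8$ of $F$ and $G$ respectively. Suppose that $x=F$ or
$\angle xFG\le\pi/3$, and that $y=G$ or $\angle yGF\le\pi/3$. If
$|xy|\ge\ell-\Delta$ with $\Delta\ge0$, then $|xF|+|yG|\le4\Delta$.
\end{lemma}

\begin{proof}
Write $F=(0,0)$, $G=(\ell,0)$, $x=(a,b)$, and $y=(\ell-a',b')$. Then
$|b|\le\sqrt3\,a$, $|b'|\le\sqrt3\,a'$, and $s=a+a'\le\ell/4$. Therefore
\[
\ell^2-2\ell\Delta\le|xy|^2\le(\ell-s)^2+3s^2\le\ell^2-\ell s .
\]
Thus $s\le2\Delta$, and $|xF|+|yG|\le2s\le4\Delta$.
\end{proof}

\section{The Spiral}\label{sec:spiral}

In this section and the next, $n$ is fixed, and implied constants may depend
on it.

\subsection{Construction}

Consider the dart with vertices
\[
A=(0,-1),\qquad E=(1,-3),\qquad D=(0,1),\qquad C=(-1,-3).
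\]
Its notch $\angle CAE$ is about $53^\circ$, its angle at $D$ is about
$28^\circ$, and its angles at $C$ and $E$ are about $13^\circ$. All four are
less than $\pi/3$. For small $\delta\ge0$, put
\[
E_j=(1-j\delta)E,\quad D_j=(1-j\delta)D,\quad C_j=(1-j\delta)C\quad(j\ge0),
\qquad A_0=(1+\delta)A,\quad A_j=A/j\quad(j\ge1).
\]

\begin{definition}
The \emph{spiral} $S_n(\delta)$ is the open chain formed by the first $n$ bars of
\[
A_0,E_0,D_0,C_0,\ A_1,E_1,D_1,C_1,\ A_2,E_2,D_2,C_2,\ \dots
\]
We also use these letters as names for the vertices when the chain moves.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\draw[thick] (0,-1.2)--(1,-3)--(0,1)--(-1,-3)--(0,-1)--(0.8,-2.4)--(0,0.8)
 --(-0.8,-2.4)--(0,-0.5)--(0.6,-1.8)--(0,0.6)--(-0.6,-1.8);
\fill (0,-1.2) circle (1.2pt) (-0.6,-1.8) circle (1.2pt);
\node at (0,-1.7) {$A_0$};
\node[right] at (1,-3) {$E_0$};
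\node[above] at (0,1) {$D_0$};
\node[left] at (-1,-3) {$C_0$};
\draw[dotted] (0,-1)--(1.2,-1) node[right] {$A_1$};
\draw[dotted] (0,-0.5)--(1.2,-0.5) node[right] {$A_2$};
\end{tikzpicture}
\caption{The spiral $S_{11}(\delta)$, with $\delta$ exaggerated. The outer end
$A_0$ is caught in the acute notch at $A_1$.}
\label{fig:spiral}
\end{figure}

See Figure~\ref{fig:spiral}. The vertices lie on four rays from the origin,
which cut the plane into four sectors of angle less than $\pi$. Each bar joins
the two sides of a sector. For $\delta>0$, successive vertices on each ray get
strictly closer to the origin, so $S_n(\delta)$ is nontouching. Its clearance is
$\Theta(\delta)$, because the vertices on a ray are $\Omega(\delta)$ apart, the
distance $|E_0E_1|$ is $O(\delta)$, and the bars meet the rays at angles bounded
away from $0$ and $\pi$.

The annotation of $S_n(\delta)$ is a bounded semi-algebraic function of
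$\delta$, so it converges as $\delta\to0$. We give $Z=S_n(0)$ this limiting
annotation, which makes it a noncrossing configuration. Its bars are edges of
a plane graph. For $j\ge1$, the bars $E_jD_j$ and $D_jC_j$ coincide with
$E_0D_0$ and $D_0C_0$, on the side facing the interior of the dart. The bar
$A_0E_0$ coincides with $A_1E_1$, on the side facing the notch. For any
fixed $r$, the spiral $S_n(\delta)$ is $r$-close to $Z$ when $\delta$ is small.

From now on we assume that $n\ge6$ and $n\equiv2,3\pmod4$, and we put
$m=\lfloor n/4\rfloor$. The spiral then ends at $D_m$ or $C_m$.

\subsection{The Forced Motion}

We \emph{normalize} a configuration near $Z$ by the rigid motion that takes
$C_0$ to $(-w,-3)$ and $E_0$ to $(w,-3)$, where $w=|C_0E_0|/2$. The spirals
$S_n(\delta)$ are already normalized, with $w=1$.

Let $a_j^2=1+(3-1/j)^2$ for $j\ge1$, so that $5=a_1^2<a_2^2<\dots<10$. For
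$0<w\le2$, let $\Gamma(w)$ be the placement
\[
C_j=(-w,-3),\quad E_j=(w,-3),\quad D_j=\bigl(0,\sqrt{17-w^2}-3\bigr),\quad
A_j=\Bigl(0,\sqrt{a_j^2-w^2}-3\Bigr),
\]
where $a_0=a_1$. This is the flexing of the dart. It preserves the bar
lengths of $Z$, and $\Gamma(1)$ is the placement of $Z$. We measure the
distance between two placements by the largest distance between corresponding
vertices.

\begin{lemma}\label{lem:trap}
There is an $r>0$ with the following property. If $Q$ is a normalized
nontouching configuration of a chain $\delta$-related to that of $Z$, and $Q$ is
$r$-close to $Z$, then $Q$ is within $O(\delta)$ of $\Gamma(w)$. If $Q$ is a
normalized noncrossing configuration of the chain of $Z$, and $Q$ is $r$-close
to $Z$, then its placement is $\Gamma(w)$.
\end{lemma}

\begin{proof}
Choose $r$ so small that the angles of $Q$ at $E_0$, $D_0$, $C_0$, and $A_1$
are less than $\pi/3$. Let $j\ge1$. By Lemma~\ref{lem:cone}, the vertices
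$E_j$, $D_j$, and $C_j$ lie in the cones at $E_0$, $D_0$, and $C_0$
respectively. The bars $E_jD_j$ and $E_0D_0$ differ in length by at most
$2\delta$, so Lemma~\ref{lem:pin} gives $|E_jE_0|+|D_jD_0|\le8\delta$. In the same
way, comparing $D_jC_j$ with $D_0C_0$ gives $|C_jC_0|\le8\delta$ whenever $C_j$
is a vertex of the chain.

The vertex $D_0$ is at distance $\sqrt{17}+O(\delta)$ from both $C_0$ and $E_0$.
For $1\le j\le m$, the vertex $A_j$ is joined by bars to $C_{j-1}$ and $E_j$,
so it is at distance $a_j+O(\delta)$ from both $C_0$ and $E_0$. In each case the
two circles meet transversally, and $r$-closeness selects one of their two
intersections. Thus all these vertices are within $O(\delta)$ of their positions
in $\Gamma(w)$.

It remains to locate $A_0$. By Lemma~\ref{lem:cone}, it lies in the cone at
$A_1$. Moreover,
\[
|A_0E_1|\ge|A_0E_0|-|E_0E_1|\ge|A_1E_1|-10\delta .
\]
Lemma~\ref{lem:pin}, with $F=A_1$, $x=A_0$, and $G=y=E_1$, gives
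$|A_0A_1|\le40\delta$. This proves the first claim. The second follows by
letting $\delta\to0$ along a sequence of approximating nontouching
configurations.
\end{proof}

\begin{theorem}\label{thm:forced}
There is a $\sigma>0$ such that the following holds for all sufficiently small
$\delta\ge0$. Every motion that straightens $S_n(\delta)$ has an initial part
during which $w$ stays in $[\frac12,\frac32]$, the normalized configuration
stays within $O(\delta)$ of $\Gamma(w)$, and $w$ covers an interval of length
$\sigma$.
\end{theorem}

\begin{proof}
Take $r<\frac12$ as in Lemma~\ref{lem:trap}, and small enough that no straight
configuration is within $r$ of $Z$. Stop the motion when the normalized
configuration first reaches distance $r/2$ from $Z$. By Lemma~\ref{lem:side},
it is $r$-close to $Z$ until then. Its bar lengths are within $O(\delta)$ of
those of $Z$, so Lemma~\ref{lem:trap} keeps it within $O(\delta)$ of
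$\Gamma(w)$. At the stopping time, $\Gamma(w)$ is therefore at distance at
least $r/2-O(\delta)\ge r/4$ from $\Gamma(1)$. Because $\Gamma$ is Lipschitz,
$|w-1|$ is then at least a positive constant $\sigma$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Theorem~\ref{thm:forced} reduces the lower bounds to showing that a simple
move cannot stay near $\Gamma$ for long. For the two most general kinds of
moves we use the following standard compactness argument.

\begin{lemma}\label{lem:escape}
Let $\phi$ be analytic on a compact interval $I$, and suppose that no nonzero
polynomial of degree at most $d$ in two variables vanishes on the graph of
$\phi$. Then there is an $N$ such that the following holds for small
$\delta\ge0$. Let $\gamma\subset I\times\RR$ be a connected set within vertical
distance $\delta$ of the graph. If a nonzero polynomial of degree at most $d$
vanishes on $\gamma$, then the projection of $\gamma$ to $I$ has length
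$O(\delta^{1/N})$.
\end{lemma}

\begin{proof}
Scale the polynomial $P$ so that its vector of coefficients has norm $1$, and
put $g_P(t)=P(t,\phi(t))$. Then $|g_P|=O(\delta)$ on the projection $J$ of
$\gamma$, uniformly in $P$.

Each $g_P$ is analytic and not identically zero, so at each point of $I$ one
of its derivatives, of order $0$ or more, is nonzero. The set of pairs $(P,t)$
is compact. Hence there are $N\ge1$ and $c,h_0>0$ such that, for every $P$ and
every subinterval of length at most $h_0$, some derivative $g_P^{(k)}$ with
$k\le N$ has absolute value at least $c$ on the whole subinterval.

Apply this to a subinterval of $J$ of length $h=\min(|J|,h_0)$. For small
$\delta$ we cannot have $k=0$. The $k$th finite difference of $g_P$ with step
$h/k$ has absolute value at least $c(h/k)^k$, and it is also $O(\delta)$. Thus
$h=O(\delta^{1/N})$. For small $\delta$ this is less than $h_0$, so $h=|J|$.
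\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\ge6$ with $n\equiv2,3\pmod4$, and let $d\ge1$. There is an $N=N(n,d)$
such that, for small $\delta>0$, straightening $S_n(\delta)$ requires
\begin{enumerate}
\item $\Omega(1/\delta)$ moves if they are partial;
\item $\Omega(1/\sqrt\delta)$ moves if they are linear;
\item $\Omega(\delta^{-1/N})$ moves if they are polynomial of degree $d$;
\item $\Omega(\delta^{-1/N})$ moves if they are algebraic of degree less than
$2^{\lfloor n/4\rfloor-1}$.
\end{enumerate}
The self-touching spiral $S_n(0)$ can be straightened, but not by any finite
sequence of moves of these four kinds.
\end{theorem}

\begin{proof}
Consider the initial part of the motion given by Theorem~\ref{thm:forced}. We
show that within this part, one move changes $w$ by at most $O(\delta)$,
$O(\sqrt\delta)$, $O(\delta^{1/N})$, or $O(\delta^{1/N})$, according to its kind.
Since $w$ covers an interval of length $\sigma$, this proves the four bounds.
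For $\delta=0$ it shows that none of the moves changes $w$ at all, which
together with \cite[Theorem~3]{ADG09} proves the last statement.

In $\Gamma(w)$, the angles at $D_j$ and at $A_j$ are
\[
\theta(w)=2\arcsin\frac{w}{\sqrt{17}}
\qquad\text{and}\qquad
\alpha_j(w)=2\arcsin\frac{w}{a_j},
\]
and the angle at a joint adjacent to $A_j$ is $(\alpha_j-\theta)/2$. These are
all the joints. The angles of the moving chain differ from these by
$O(\delta)$, and its turning angles keep their signs.

\emph{Partial moves.} Because $a_j^2<17$, we have
\[
\alpha_j'(w)=\frac{2}{\sqrt{a_j^2-w^2}}>\frac{2}{\sqrt{17-w^2}}=\theta'(w)>0 .
\]
Thus the angle at every joint has positive derivative along $\Gamma$. If one
joint is at rest, then $w$ changes by $O(\delta)$.

\emph{Linear moves.} Define $f$ by $\alpha_1(w)=f(\theta(w))$. Then
\begin{equation}\label{eq:slope}
f'(\theta)^2=\frac{17-w^2}{5-w^2}
=\frac{17-17\sin^2(\theta/2)}{5-17\sin^2(\theta/2)} .
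\end{equation}
The middle expression has positive derivative in $w$, so $f''$ is bounded
below by a positive constant on the relevant interval. During a linear move,
the pair of angles at $D_0$ and $A_1$ traces a line segment within $O(\delta)$ of
the graph of $f$. If the angle at $D_0$ changes by $h$, then the second
difference of $f$ with step $h/2$ is both $\Omega(h^2)$ and $O(\delta)$. Hence
$h=O(\sqrt\delta)$, and $w$ changes by $O(\sqrt\delta)$.

\emph{Polynomial moves.} The right side of \eqref{eq:slope} is a nonconstant
periodic meromorphic function of $\theta$, so it is not algebraic. Therefore
$f$ is not algebraic, and no nonzero polynomial vanishes on its graph. During
a polynomial move of degree $d$, the pair of angles at $D_0$ and $A_1$ stays on
a plane algebraic curve of degree at most $d$. By Lemma~\ref{lem:escape}, the
angle at $D_0$ changes by $O(\delta^{1/N})$, and hence so does $w$.

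\emph{Algebraic moves.} Consider
\[
t=|E_0-C_0|^2,\qquad u=\sum_{j=1}^m\det(E_0-C_0,\,A_j-C_0).
\]
These are quadratic polynomials in the vertex coordinates, and normalization
does not change them. By B\'ezout's theorem, during an algebraic move of
degree less than $2^{m-1}$ the point $(t,u)$ stays on a plane algebraic curve
of degree less than $2^m$. On the other hand, $t=4w^2$, and $u$ is within
$O(\delta)$ of
\[
\phi(t)=\sum_{j=1}^m\sqrt{t\,(a_j^2-t/4)} .
\]
The numbers $4a_j^2$ are distinct, and analytic continuation around
$t=4a_j^2$ changes the sign of the $j$th term only. It follows that the terms
are linearly independent, and that $\phi$ has $2^m$ distinct branches. A
nonzero polynomial that vanishes on the graph of $\phi$ vanishes on all of
these branches, so it has degree at least $2^m$. By Lemma~\ref{lem:escape},
$t$ changes by $O(\delta^{1/N})$, and hence so does $w$.
\end{proof}

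For $\delta=2^{-L}$, the coordinates of $S_n(\delta)$ are rational numbers with
$O(L)$ bits, while each bound in Theorem~\ref{thm:lower} is $2^{\Omega(L)}$.

The congruence condition on $n$ matters little. Any spiral with $n\ge6$
contains one that satisfies the condition and has at most two fewer bars.
Hence parts 2 and 3 hold for every $n\ge6$. So does part 1 for moves that
leave three joints at rest, and in particular for single-joint moves.

\section{Upper Bounds}\label{sec:upper}

We now show that the exponents in parts 1 and 2 of Theorem~\ref{thm:lower} are
the right ones. In this section implied constants are absolute. The chain is
open, has $n\ge2$ bars, total length at most $1$, and initial clearance
$\epsilon$. We hold its first bar fixed.

We start from the expansive motion of Theorem~\ref{thm:cdr}, and replace
pieces of it by simple moves. We have no control over the smoothness of that
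motion, so we cannot expect a long linear move to approximate it well.
Instead we show directly that the linear move avoids collisions.

Let $x$ be a vertex, let $ab$ be a bar of length $\ell$ not incident to $x$,
and let $y=(1-\mu)a+\mu b$ be a point of the bar. Write $r_a=|xa|$ and
$r_b=|xb|$, and call $g=r_a+r_b-\ell$ the \emph{gap} between $x$ and $ab$.
Stewart's identity can be written in two ways:
\begin{align}
|xy|^2&=(1-\mu)r_a^2+\mu r_b^2-\mu(1-\mu)\ell^2 \label{eq:stewart}\\
&=\bigl((1-\mu)r_a-\mu r_b\bigr)^2+\mu(1-\mu)\,g\,(r_a+r_b+\ell).
\label{eq:stewart2}
\end{align}
By \eqref{eq:stewart}, an expansive motion never decreases $|xy|$, so the
clearance stays at least $\epsilon$. It never decreases a gap either. Taking
$\mu=r_a/(r_a+r_b)$ in \eqref{eq:stewart2} gives $\epsilon^2\le3g/4$, so all gaps
lie in $[\epsilon^2,2]$. Finally, each turning angle moves monotonically to $0$,
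so the total variation of the turning angles is at most $\pi n$.

\begin{lemma}\label{lem:gap}
If an expansive motion increases the gap between $x$ and $ab$ by a factor of
at most $1+c$, where $c<1/8$, then it increases $|xy|^2$ by a factor of at
most $1/(1-8c)$ for every point $y$ of $ab$.
\end{lemma}

\begin{proof}
Put $p=(1-\mu)r_a$, $q=\mu r_b$, and $S=p+q$. We first claim that
\begin{equation}\label{eq:gS}
gS\le4|xy|^2 .
\end{equation}
If $|p-q|\ge S/2$, then $S\le2|xy|$ by \eqref{eq:stewart2}, and $g\le2|xy|$ by
the triangle inequality. Otherwise $p,q\ge S/4$. Then
$\mu(1-\mu)(r_a+r_b)=\mu p+(1-\mu)q\ge S/4$, so the last term of
\eqref{eq:stewart2} is at least $gS/4$. This proves the claim.

Now evaluate $g$, $S$, and $|xy|$ at the end of the motion. Neither $r_a$ nor
$r_b$ decreased, so each increased by at most $cg$. By \eqref{eq:stewart} and
\eqref{eq:gS}, the increase in $|xy|^2$ is at most $2cgS\le8c|xy|^2$.
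\end{proof}

\begin{lemma}\label{lem:chord}
There is an absolute constant $c>0$ with the following property. Suppose that
during some interval of the expansive motion, every gap increases by a factor
of at most $1+c$, and the total variation of the turning angles is at most
$h=\min(\sqrt\epsilon,\,c/n)$. Then linear interpolation of the turning angles
between the two ends of the interval gives only nontouching configurations.
\end{lemma}

\begin{proof}
Fix a vertex $x$ and a point $y$ on a bar not incident to $x$. Let $z_0$ and
$z_1$ be the values of $x-y$ at the two ends of the interval. We first show
that $z_0\cdot z_1\ge0$.

Let $\rho=|z_0|$. In the initial configuration, walk along the chain from $y$
toward $x$, and stop at the first point $y'$ at distance $\rho$ from $y$. The
walk consists of at most $n$ pieces of bars, each of length at most $2\rho$.
During the interval each bar turns by at most $h$, so the vector $y'-y$
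changes by at most $2n\rho h\le2c\rho$. Thus its length changes by a factor of
$1+O(c)$, and its direction changes by $O(c)$.

By Lemma~\ref{lem:gap}, $|xy|$ changes by a factor of $1+O(c)$. The same is
true of $|xy'|$, which is constant if $y'$ lies on a bar incident to $x$.
Initially $|xy|=|yy'|=\rho$ and $|xy'|\le2\rho$. By the law of cosines,
$\cos\angle xyy'$ stays within $O(c)$ of its initial value throughout the
interval. The signed angle from $y'-y$ to $x-y$ varies continuously, so it
changes by $O(\sqrt c)$. Hence $x-y$ turns by $O(\sqrt c)$ in total. This is
less than $\pi/2$ for small $c$, which proves that $z_0\cdot z_1\ge0$.

Since $|z_0|,|z_1|\ge\epsilon$, it follows that
$|(1-s)z_0+sz_1|\ge\epsilon/\sqrt2$ for $0\le s\le1$. Let $z(s)$ be the value of
$x-y$ at time $s$ of the linear interpolation. It is a sum of vectors of total
length at most $1$, each turning at a constant rate of at most $h$. Thus
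$|z''(s)|\le h^2\le\epsilon$, and $z(s)$ is within $\epsilon/8$ of $(1-s)z_0+sz_1$.
In particular $z(s)\ne0$. So no vertex ever meets a bar not incident to it.
\end{proof}

\begin{theorem}\label{thm:upper}
Every nontouching open chain with $n$ bars, total length at most $1$, and
clearance $\epsilon$ can be straightened by $O(n^2/\epsilon)$ single-joint moves. It
can also be straightened by $O(n/\sqrt\epsilon+n^2\log(1/\epsilon))$ linear moves.
\end{theorem}

\begin{proof}
For the first bound, cut the expansive motion into $O(n/\epsilon)$ intervals, in
each of which the turning angles have total variation at most $\epsilon/3$.
Within an interval, turn the joints to their new angles one at a time. Every
point stays within $\epsilon/3$ of its position at the start of the interval,
where the clearance is at least $\epsilon$. Hence no collision occurs.

For the second bound, cut the expansive motion greedily into intervals that
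satisfy Lemma~\ref{lem:chord}. Each interval but the last ends because the
total variation reaches $h$, or because some gap has grown by the factor
$1+c$. The first event occurs at most $\pi n/h=O(n/\sqrt\epsilon+n^2)$ times.
There are $O(n^2)$ gaps, all nondecreasing and confined to $[\epsilon^2,2]$, so
the second event occurs $O(n^2\log(1/\epsilon))$ times. Replace each interval by
one linear move.
\end{proof}

Combining this with the bounds for the spiral, rescaled to length $1$, gives
the following.

\begin{corollary}
Fix $n\ge6$. Over all open chains with $n$ bars, total length $1$, and
clearance at least $\epsilon$, the worst-case number of moves needed for
straightening is $\Theta(1/\epsilon)$ for single-joint moves and
$\Theta(1/\sqrt\epsilon)$ for linear moves.
\end{corollary}

\section{Extensions}\label{sec:ext}

\subsection{Closed Chains}

In a closed chain, a nontrivial move must turn several joints. It can happen
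that nearly all of them must turn.

\begin{theorem}
Fix $n\ge6$ with $n\equiv2,3\pmod4$. For small $\delta>0$, there is a
nontouching closed chain with $2n$ bars and clearance $\Theta(\delta)$ that
requires $\Omega(1/\delta)$ moves to convexify, if each move leaves at least three
joints at rest.
\end{theorem}

\begin{proof}
Let $v_0,\dots,v_n$ be the vertices of $S_n(\delta)$, and put
$v_i'=(1-\delta/3)v_i$. Take the closed chain
\[
v_0,v_1,\dots,v_n,v_{n-1}',\dots,v_1' .
\]
Each $v_i'$ lies on the same ray as $v_i$, strictly between $v_i$ and any later
vertex of the spiral on that ray. The sector argument of
Section~\ref{sec:spiral} again shows that the chain is nontouching, with
clearance $\Theta(\delta)$.

Extend $\Gamma$ by placing each $v_i'$ at $v_i$. The proof of
Lemma~\ref{lem:trap} applies to the primed vertices as well. Indeed, each
$E_j'$, $D_j'$, or $C_j'$ is an endpoint of a bar on the inner side of
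$E_0D_0$ or $D_0C_0$, and each $A_j'$ is joined to $C_{j-1}'$ and $E_j'$. No
convex configuration is near the limit as $\delta\to0$, because the spiral turns
in opposite directions at $D_0$ and $A_1$. So Theorem~\ref{thm:forced} holds
for convexifying motions. Along $\Gamma$, every joint other than $v_0$ and
$v_n$ has an angle with positive derivative. A move that leaves three joints
at rest therefore changes $w$ by $O(\delta)$.
\end{proof}

\subsection{Pseudo-Triangulation Mechanisms}\label{sec:mech}

A plane straight-line graph is \emph{pointed} if every vertex has an angle
greater than $\pi$ between consecutive edges. We call those two edges
\emph{extreme} at the vertex. For points in general position, a maximal
pointed plane graph with one convex hull edge removed is a
\emph{pseudo-triangulation mechanism}. It has one degree of freedom, and its
motion is expansive in one direction \cite{Str05,RSS03}. These mechanisms are
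the moves of Streinu's algorithm, and the dart is the smallest one without a
dangling bar. We show that, for expansive unfoldings, every such mechanism
can be forced.

\begin{theorem}\label{thm:mech}
Let $G$ be a connected pointed plane graph of minimum degree at least $2$,
whose outer face has an angle less than $\pi$. There is a noncrossing
configuration $Z$ of a closed chain, with four bars on each edge of $G$, with
the following property. Every expansive motion starting at $Z$ begins with a
period during which vertices that coincide in $Z$ continue to coincide.
\end{theorem}

During that period the chain performs a motion of $G$. Conversely, a short
motion of $G$ carries $Z$ along with it. The hypothesis on the outer face
holds for every pseudo-triangulation mechanism, because a hull edge is
missing.

\begin{proof}
Thicken the vertices of $G$ to disks and its edges to bands. Inside the
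thickening, draw two parallel closed curves along the boundary of each face.
Each band then contains four strands, two outer and two middle. Each disk
contains noncrossing chords, two for each angle at the vertex. One of these
chords passes around the angle greater than $\pi$ and joins two outer strands.
Call it the \emph{cover} of the vertex. All other chords in the disk lie on
one side of the cover.

Suppose that two chords, neither a cover, border a common region of a disk
and belong to different curves. Reconnect them through that region. This
merges the two curves, creates no crossing, and leaves the covers unchanged.
Repeat for as long as possible.

We claim that one curve remains. In each disk, any two chords other than the
cover are linked by a sequence of such chords, with consecutive ones
bordering a common region. So they all belong to the same curve. A middle
strand never ends on a cover, so this curve is the same for adjacent
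vertices, and hence for all vertices. Any other curve would use only covers.
It would never have been reconnected, so it would follow the boundary of a
face all of whose angles exceed $\pi$. There is no such face.

Now shrink the disks and bands back to $G$. The strands become the bars of a
closed chain, and the chords become its joints. Since the curve is simple,
the order of the strands defines a noncrossing configuration $Z$, by
\cite[Theorem~2]{ADG09}.

Let $F$ be the cover of a vertex of $G$, with bars $FU$ and $FW$, and let $x$ be
another joint at the same vertex. A bar at $x$ either points strictly into
the angle at $F$, or lies on an extreme edge on the side facing that angle. By
Lemmas~\ref{lem:side} and~\ref{lem:cone}, near the start of any motion we have
\[
x-F=a(U-F)+b(W-F)\qquad\text{with } a,b\ge0 \text{ and } a+b<1 .
\]
If the motion is expansive, then $|xU|\ge|FU|$, which says that
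$(x-F)\cdot(U-F)\le\frac12|x-F|^2$. The same holds with $W$ in place of $U$.
Therefore $|x-F|^2\le\frac12(a+b)|x-F|^2$, and so $x=F$.
\end{proof}

\subsection{Conclusion}

A planar chain can always be unfolded, but there may be no short way to do it
with simple moves. A self-touching spiral has only one way to begin opening,
and it turns every joint along a curve of exponential degree. Nontouching
chains near it inherit this constraint up to the width of their gaps. For
single-joint moves and for linear moves, this gives the exact worst-case
dependence on the clearance.

We have not determined the exact dependence on $n$, nor the best exponents for
polynomial and algebraic moves. The spiral also relies on having several bars
of nearly equal length. It would be interesting to know whether polynomially
many single-joint moves suffice when the bar lengths satisfy a suitable
separation condition.

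\end{document}
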